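\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{case}[equation]{Case}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spl}{\operatorname{Sp}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
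\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[Products of characters with few constituents]
{Short proofs for products of characters with few irreducible constituents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Product of characters, solvable linear group, derived length}
\subjclass[2020]{20C15}

\begin{abstract}
We give short proofs of Adan-Bante's two theorems on solvable groups with
a faithful irreducible character $\chi$ for which $\chi\overline{\chi}$
has one or two non-principal irreducible constituents. The proofs use no
classification of transitive linear groups, no tables and no computer.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite, and the notation for characters is
that of \cite{isaacs}. If $\chi\in\Irr(G)$ is nonlinear, then $1_G$ occurs
exactly once in $\chi\overline{\chi}$. Hence
\[
\chi\overline{\chi}=1_G+\sum_{i=1}^n m_i\alpha_i,
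\]
where the $\alpha_i\in\Irr(G)$ are distinct and non-principal and the
$m_i$ are positive integers.

For solvable $G$, E.~Adan-Bante \cite{ab1} bounded the derived length
$\dl(G/\Ker(\chi))$ by a linear function of $n$. In \cite{ab2} she
described the cases $n=1$ and $n=2$. Our aim is to give simpler proofs of
the two main theorems of \cite{ab2}.

We write $\bF(H)$ for the Fitting subgroup of $H$, and
$\bF_2(H)/\bF(H)$ for that of $H/\bF(H)$. The cyclic group of order $n$ is
$C_n$, and $Q_8\circ D_8$ is the central product of the quaternion and
dihedral groups of order $8$. As in \cite{ab2}, $\widetilde{\GL}(2,3)$ is
the binary octahedral group. It is the only group that has a unique
subgroup of order $2$ with quotient $S_4$.

\begin{thmA}
Suppose that $\chi$ is a faithful irreducible character of a solvable
group $G$, and that
\[
\chi\overline{\chi}=1_G+m\alpha
\]
with $\alpha\in\Irr(G)$ and $m\geq1$. Write $Z=\bZ(G)$, take any chief
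factor $E/Z$ of $G$, and put $H=G/E$. Then $m=1$ and $|E:Z|=\chi(1)^2$,
and we are in one of these cases:

(i) $\chi(1)=2$, and $G/Z$ is isomorphic to $A_4$ or $S_4$;

(ii) $\chi(1)=3$, and $H$ is isomorphic to $Q_8$ or $\SL(2,3)$;

(iii) $\chi(1)=5$ and $H\cong\SL(2,3)$;

(iv) $\chi(1)=7$ and $H\cong\widetilde{\GL}(2,3)$;

(v) $\chi(1)=9$, $\bF(H)\cong Q_8\circ D_8$, $|\bF_2(H):\bF(H)|=5$ and
$|H:\bF_2(H)|\leq2$.
\end{thmA}

For $n=2$ there are infinitely many possible degrees, but the derived
length is still bounded. The bound in \cite{ab2} is $18$, and the present
argument gives $16$.

\begin{thmB}
Suppose that $\chi$ is a faithful irreducible character of a solvable
group $G$, and that
\[
\chi\overline{\chi}=1_G+m_1\alpha_1+m_2\alpha_2
\]
with non-principal $\alpha_1,\alpha_2\in\Irr(G)$ and $m_1,m_2\geq1$. Then:

(i) $|G|$ is even.

(ii) $\dl(G)\leq16$.

(iii) At least one of $\Ker(\alpha_1)$ and $\Ker(\alpha_2)$ equals
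$\bZ(G)$. When both kernels are abelian, $\chi(1)$ is a prime power. When
one is not, $\{m_1,m_2\}=\{1,4\}$ and $\chi(1)$ is $10$ or $14$.
\end{thmB}

The proofs in \cite{ab2} rest on Huppert's classification of solvable
doubly transitive groups \cite{huppert2}, on a theorem of Keller
\cite{keller} about orbits and derived length, and on the Atlas. Later,
Bannai, Navarro, Rizo and Tiep \cite{bnrt} classified all groups, solvable
or not, in which $\chi\overline{\chi}-1_G$ is irreducible. They use work
of Guralnick and Tiep, Hering's theorem and computations in GAP. We know
of no other proof of Theorem B.

Here one elementary result, Lemma \ref{orbits}, takes the place of both
Huppert's classification and Keller's theorem. It exhibits vectors whose
stabilizers in a normal subgroup have different orders. A second result,
Lemma \ref{maxkernel}, passes from characters to linear groups in all
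cases at once. Finally, a nonabelian kernel is handled by one divisibility
condition and the Cauchy--Schwarz inequality, with no extension of
characters and no Schur multipliers. Apart from basic textbook facts, we
quote only the classical bound $2n$ for the derived length of a solvable
linear group of degree $n$, and we need it only for $n\leq6$.

\medskip
{\bf Acknowledgment.}
The passage to a symplectic space and the division of Theorem B according
to kernels come from \cite{ab2}. Lemma \ref{maxkernel}(i) is a form of
Lemma 4.1 and Theorem C of \cite{ab1}. We reprove it by the usual argument
for \cite[Theorem 6.18]{isaacs}. Studying orbits through the fixed vectors
of an extraspecial normal subgroup is classical; see \cite{huppert2} and
\cite{foulser}. Halasi and Podoski \cite{hp} control stabilizers by
prescribing the nonzero coordinates of a vector in a monomial basis, which
is close to the method of Lemma \ref{orbits}. The divisibility that ends
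the proof of Claim \ref{small} also appears in the proof of
\cite[Theorem 5]{bnrt}, where it is reached through Zsigmondy primes.

\section{Vector spaces}

In this section $p$ and $r$ are primes, $V$ is a nonzero finite vector
space over $\GF(p)$, and $V^{\#}=V\setminus\{0\}$. The two results needed
later are Proposition \ref{length} and Theorem \ref{transitive}.

\subsection{Preliminaries}

Suppose that $H\leq\GL(V)$ permutes the nonzero summands of a decomposition
$V=V_1\oplus\dots\oplus V_n$. The number of nonzero components of a vector
is constant on orbits, so $H$ has at least $n$ orbits on $V^{\#}$. An
irreducible group is \emph{primitive} if it admits no such decomposition
with $n>1$. In particular, a group that is transitive on $V^{\#}$ is
primitive.

The lemmas in this subsection are well known.

\begin{lemma}\label{field}
If $A$ is an abelian normal subgroup of a primitive group $H\leq\GL(V)$,
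then $A$ spans a subfield of $\End(V)$. In particular, $A$ is cyclic.
\end{lemma}

\begin{proof}
By Clifford's theorem, $V$ is a direct sum of isomorphic simple
$A$-modules. So the span of $A$ is a commutative ring with a faithful
simple module.
\end{proof}

\begin{lemma}[P. Hall]\label{hall}
Let $P$ be a nonabelian $r$-group whose center is cyclic and contains
every characteristic abelian subgroup. Then $|P'|=r$.
\end{lemma}

\begin{proof}
If $P$ had class $c\geq3$, the term $\gamma_{c-1}(P)$ of the lower central
series would be abelian and noncentral. So $P'$ is central, hence cyclic,
and it is generated by one commutator $[x,y]$, of order $r^a$ say. If
$a\geq2$, the $r^{a-1}$-th powers in $P$ commute with one another. They
generate a characteristic abelian subgroup, although $x^{r^{a-1}}$ does
not commute with $y$. Thus $a=1$.
\end{proof}

In any $r$-group $P$ with $|P'|=r$, the subgroup $P'$ is central, and
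commutation makes $P/\bZ(P)$ a symplectic space over $\GF(r)$. By this we
mean a vector space with a nondegenerate alternating form.

\begin{lemma}[H. Zassenhaus, B. Huppert]\label{zassenhaus}
Over any field, a solvable linear group of degree $n$ has derived length
at most $2n$.
\end{lemma}

\begin{proof}
See \cite{huppert1} or \cite[Theorem 3.7]{wehrfritz}. The exact bound is
in \cite{newman}.
\end{proof}

\begin{lemma}\label{facts}
(i) $\Spl(2,p)=\SL(2,p)$ has order $p(p^2-1)$, and it has only one
involution if $p$ is odd. Also $\SL(2,2)\cong S_3$, and $\SL(2,3)$ is the
semidirect product $Q_8\rtimes C_3$ with nontrivial action.

(ii) The extraspecial $2$-groups of order at most $32$ are $D_8$, $Q_8$,
$Q_8\circ D_8$ and $D_8\circ D_8$. The last one has an elementary abelian
subgroup of order $8$.

(iii) $|\Out(D_8)|=2$, $|\Out(Q_8)|=6$ and $\Aut(Q_8)\cong S_4$.

(iv) $Q_8\circ D_8$ has ten noncentral involutions. They form five
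conjugacy classes, which $\Out(Q_8\circ D_8)$ permutes faithfully.

(v) A nondegenerate Hermitian space of dimension at least $2$ over a
finite field contains both isotropic and nonisotropic nonzero vectors.
\end{lemma}

We also recall that $\bC_H(\bF(H))\leq\bF(H)$ whenever $H$ is solvable.

\subsection{Orbits and derived length}

\begin{lemma}\label{orbits}
Let $H\leq\GL(V)$ be primitive, with $t$ orbits on $V^{\#}$. Let $P$ be a
normal $r$-subgroup of $H$ with $|P'|=r$. Then every elementary abelian
subgroup of $P$ has order at most $r^{t+1}$, and $P/\bZ(P)$ has dimension
at most $2t+2$.
\end{lemma}

\begin{proof}
By Lemma \ref{field}, $\bZ(P)$ spans a field $k$. The group $P$ acts
$k$-linearly on $V$, and $P'$ is the group of $r$-th roots of unity in $k$.
Let $B$ be a maximal elementary abelian subgroup of $P$, of order $r^{s+1}$.
Then $B\cap\bZ(P)=P'$. Diagonalizing $B$ over $k$, we get
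\[
V=\bigoplus_{\lambda\in X}V_\lambda,\qquad
V_\lambda=\{v\in V\mid bv=\lambda(b)v\text{ for all }b\in B\},
\]
where $X$ is the set of homomorphisms $B\to P'$ that are the identity on
$P'$. This set is an affine space of dimension $s$ over $\GF(r)$, with
translation group $\Hom(B/P',P')$.

Since $bx=xb[b,x]$, an element $x\in P$ permutes the $V_\lambda$ as the
translation by $b\mapsto[b,x]$. These homomorphisms form a group, and
their common kernel is $B\cap\bZ(P)=P'$. Hence all translations occur, and
every $V_\lambda$ is nonzero.

Let $S\subseteq X$ have size prime to $r$, and let $j$ be the dimension of
its affine span. Choose $v\in V$ whose component in $V_\lambda$ is nonzero
exactly when $\lambda\in S$. Suppose that $x\in P$ fixes $v$. Then the
translation induced by $x$ preserves $S$. All orbits of a nontrivial
translation have length $r$, so this one is trivial; that is, $x$
centralizes $B$. Moreover $x^r\in\bZ(P)$ is a scalar fixing $v$, so $x^r=1$.
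By maximality, $x\in B$. Therefore
\[
\bC_P(v)=\bigcap_{\lambda\in S}\Ker(\lambda).
\]
This group has order $r^{s-j}$, because the linear span of $S$ in
$\Hom(B,P')$ has dimension $j+1$.

A single point gives $j=0$. For $2\leq j\leq s$ we may take $S$ to be a
$j$-dimensional affine subspace with one point removed. So $|\bC_P(v)|$
takes at least $s$ values on $V^{\#}$. It is constant on $H$-orbits, and
thus $s\leq t$.

Finally, let $P/\bZ(P)$ have dimension $2d$. The preimage of a maximal
totally isotropic subspace is abelian and has an elementary abelian
quotient of order $r^d$. It therefore has an elementary abelian subgroup of
that order, and $d\leq t+1$.
\end{proof}

\begin{proposition}\label{length}
Let $H\leq\GL(V)$ be solvable and irreducible, with $t\leq2$ orbits on
$V^{\#}$. Then $\dl(H)\leq14$.
\end{proposition}

\begin{proof}
We first show that $\dl(H)\leq4t+6$ if $H$ is primitive. Put $F=\bF(H')$.
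Every abelian normal subgroup of $H$ is cyclic, so it is centralized by
$H'$. Hence Lemmas \ref{hall} and \ref{orbits} apply to each nonabelian
Sylow subgroup $P$ of $F$, and $P/\bZ(P)$ has dimension at most $2t+2$. By
Lemma \ref{zassenhaus}, the term $C=H^{(4t+4)}$ of the derived series
centralizes $F/\bZ(F)$. It centralizes $\bZ(F)$ as well, so $[F,C,C]=1$.
The three subgroups lemma gives $C'\leq\bC_{H'}(F)=\bZ(F)$. Thus $C''=1$,
as required.

If $H$ is imprimitive, it permutes the summands of a decomposition
$V=V_1\oplus V_2$, and $V_1^{\#}\cup V_2^{\#}$ is one of its two orbits.
The subgroup of index $2$ that fixes the summands is then transitive on
each $V_i^{\#}$. By the first paragraph, it induces a group of derived
length at most $10$ on each $V_i$. So $\dl(H)\leq11$.
\end{proof}

\subsection{Transitive symplectic groups}

\begin{theorem}\label{transitive}
Let $V$ be a symplectic space of order $e^2$, and let $H\leq\Spl(V)$ be
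solvable and transitive on $V^{\#}$. Then we are in one of these cases:

(i) $e=2$, and $H$ is isomorphic to $C_3$ or $S_3$;

(ii) $e=3$, and $H$ is isomorphic to $Q_8$ or $\SL(2,3)$;

(iii) $e=5$ and $H\cong\SL(2,3)$;

(iv) $e=7$ and $H\cong\widetilde{\GL}(2,3)$;

(v) $e=9$, $\bF(H)\cong Q_8\circ D_8$, $|\bF_2(H):\bF(H)|=5$ and
$|H:\bF_2(H)|\leq2$.

\noindent In particular, $|H|$ divides $48$ or $320$.
\end{theorem}

\begin{proof}
By transitivity, $e^2-1$ divides $|H|$. If $e\leq3$, then $H\leq\SL(2,e)$
and we get (i) or (ii). From now on, $e=p^f>3$.

\begin{claim}\label{small}
Every abelian normal subgroup $A$ of $H$ has order at most $2$.
\end{claim}

\begin{proof}
Suppose that $|A|>2$, and let $k$ be the field spanned by $A$. The adjoint
map $c\mapsto c^*$ of the symplectic form $\langle\ ,\ \rangle$ inverts the
cyclic group $A$. So it induces an automorphism of order $2$ of $k$.
Using the trace from $k$ to $\GF(p)$, define $h(v,w)\in k$ by
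\[
\Tr\bigl(c\,h(v,w)\bigr)=\langle cv,w\rangle\qquad\text{for all }c\in k.
\]
Then $h$ is nondegenerate and $k$-linear in $v$, and $h(w,v)=-h(v,w)^*$.
Thus a nonzero scalar multiple of $h$ is Hermitian. Now $h(v,v)=0$ if and
only if $\langle kv,v\rangle=0$. This condition is $H$-invariant, because
$H$ normalizes $k$. By transitivity and Lemma \ref{facts}(v), $\dim_kV=1$.

It follows that $|k|=e^2$ and $c^*=c^e$. So $\bC_H(A)$ consists of scalars
$c\in k$ with $c^{e+1}=1$. Also $H/\bC_H(A)$ embeds in $\Aut(k)$, which
has order $2f$. Hence $e^2-1$ divides $2f(e+1)$; that is, $p^f-1$ divides
$2f$. This fails for $p^f=4$, and $p^f-1>2f$ for $p^f\geq5$.
\end{proof}

Put $F=\bF(H)$. By the claim $|\bZ(F)|=2$, so $F$ is a $2$-group. By
Lemma \ref{field}, $p$ is odd and $\bZ(F)=\{\pm1\}$. Since
$\bC_H(F)\leq F$, the quotient $H/F$ embeds in $\Out(F)$. As $|H|>2$, this
shows that $F\neq\bZ(F)$. By the claim and Lemma \ref{hall}, $F$ is
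extraspecial. Lemma \ref{orbits} with $t=1$ shows that $|F|\leq32$ and that
$F$ has no elementary abelian subgroup of order $8$. By Lemma
\ref{facts}(ii), two cases remain.

\begin{case}
If $|F|=8$, then (iii) or (iv) holds.
\end{case}

\begin{proof}
By Lemma \ref{facts}(iii), $|H|$ divides $48$. So $e^2-1$ divides $48$, and
$e$ is $5$ or $7$. Then $3$ divides $|H|$, which forces $F\cong Q_8$. As
$H\leq\SL(2,e)$ and $e$ does not divide $|H|$, we have $|H|=e^2-1$. For
$e=5$ this gives $H\cong Q_8\rtimes C_3\cong\SL(2,3)$. For $e=7$ it gives
$H/\bZ(F)\cong\Aut(Q_8)\cong S_4$. Since $H$ has only one involution,
$H\cong\widetilde{\GL}(2,3)$.
\end{proof}

\begin{case}
If $F\cong Q_8\circ D_8$, then (v) holds.
\end{case}

\begin{proof}
Let $u$ be one of the ten noncentral involutions of $F$. Its class in $F$
is $\{u,-u\}$, so its two eigenspaces both have order $e$. For $v\neq0$ the
group $\bC_F(v)$ avoids $-1$. Hence $\bC_F(v)\times\{\pm1\}$ is elementary
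abelian, and $|\bC_F(v)|\leq2$. By transitivity, every nonzero vector is
fixed by exactly one of the ten involutions. Therefore
\[
e^2-1=10(e-1),
\]
and $e=9$.

By Lemma \ref{facts}(iv), $H/F$ is now a solvable subgroup of $S_5$ of
order divisible by $5$. So it is a group $C_5\rtimes C_d$ of affine maps of
$\GF(5)$, where $d$ divides $4$. The stabilizer of the class $\{u,-u\}$ is
$\bC_H(u)F/F\cong C_d$, and so $\bC_H(u)$ is a $2$-group.

The eigenspaces of $u$ are orthogonal to each other, so they are
symplectic planes over $\GF(3)$. Thus $\bC_H(u)$ lies in the Sylow
$2$-subgroup $Q_8\times Q_8$ of $\SL(2,3)\times\SL(2,3)$. All squares in
$Q_8\times Q_8$ belong to $\{\pm1,\pm u\}\leq F$. Hence $d\leq2$, which
gives (v).
\end{proof}

The two cases complete the proof of the theorem.
\end{proof}

\section{Theorem A}

We now turn to characters. The lemmas of Subsection 3.1 serve for both
theorems.

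\subsection{General results}

In this subsection $G$ is solvable, $Z=\bZ(G)$, and $\chi\in\Irr(G)$ is
faithful and nonlinear. We write
$\chi\overline{\chi}=1_G+\sum_i m_i\alpha_i$ as in the Introduction. The
kernel of $\chi\overline{\chi}$ consists of the $g$ with
$|\chi(g)|=\chi(1)$, so
\begin{equation}\label{center}
\bigcap_i\Ker(\alpha_i)=Z.
\end{equation}
For $N\trianglelefteq G$, Clifford's theorem gives
\begin{equation}\label{norm}
[\chi_N,\chi_N]=[(\chi\overline{\chi})_N,1_N]
=1+\sum_{i:\ N\leq\Ker(\alpha_i)}m_i\alpha_i(1).
\end{equation}

\begin{lemma}\label{maxkernel}
Let $K$ be maximal among the subgroups $\Ker(\alpha_i)$, and put
$I=\{i\mid\Ker(\alpha_i)=K\}$. Let $L/K$ be a chief factor of $G$. Then:

(i) $\chi_L$ is irreducible, $|L:K|=[\chi_K,\chi_K]$, and $m_i=1$ for all
$i\in I$.

(ii) $G/L$ acts faithfully and irreducibly on $L/K$, with $|I|$ orbits on
$(L/K)^{\#}$.
\end{lemma}

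\begin{proof}
Put $\beta=1_G+\sum_{i\in I}m_i\alpha_i$. This is a faithful character of
$G/K$, and $\beta(1)=[\chi_K,\chi_K]$ by \eqref{norm}.

Let $M/K$ be any nontrivial abelian normal subgroup of $G/K$. By
\eqref{norm} and the maximality of $K$, the character $\chi_M$ is
irreducible. If $i\notin I$, then $1_K$ does not occur in $(\alpha_i)_K$.
Hence, for $\mu\in\Irr(M/K)$,
\[
[\beta_M,\mu]=[(\chi\overline{\chi})_M,\mu]=[\chi_M,\mu\chi_M].
\]
This is $1$ if $\mu\chi_M=\chi_M$, and $0$ otherwise. So $\beta_M$ is the
sum of the members of a subgroup of $\Irr(M/K)$. Because $\beta$ is
faithful on $G/K$, that subgroup is all of $\Irr(M/K)$. Thus
\begin{equation}\label{regular}
\beta_M\text{ is the regular character of }M/K,\quad\text{and}\quad
|M:K|=\beta(1).
\end{equation}

Taking $M=L$ gives (i). By Clifford's theorem, it also shows that the
$(\alpha_i)_L$ with $i\in I$ are the sums over the distinct $G$-orbits of
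non-principal characters of $L/K$. By Brauer's permutation lemma
\cite[Corollary 6.33]{isaacs}, $G$ has $|I|$ orbits on $(L/K)^{\#}$.

Let $C=\bC_G(L/K)$. In a module affording $\beta$, the common eigenspaces
of $L$ are lines, and $C$ preserves each of them. So $C/K$ is abelian.
Taking $M=C$ in \eqref{regular} gives $|C:K|=|L:K|$, and hence $C=L$.
The action is irreducible because $L/K$ is a chief factor.
\end{proof}

\begin{lemma}\label{symplectic}
Let $V=E/Z$ be a chief factor of $G$ with $E$ nonabelian. Then $V$ carries
a $G$-invariant symplectic form, and $\chi$ vanishes on $E\setminus Z$. If
$\bC_G(E)=Z$, then $\bC_G(V)=E$.
\end{lemma}

\begin{proof}
The group $Z$ is cyclic, $V$ is an elementary abelian $p$-group, and
$\bZ(E)=Z$. So commutation gives the form, with values in the subgroup of
order $p$ of $Z$. Each $x\in E\setminus Z$ is conjugate to $xz$ for some
$1\neq z\in Z$. Since $z$ is represented by a scalar other than $1$, we get
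$\chi(x)=0$. Finally, sending $g$ to $x\mapsto[x,g]$ embeds
$\bC_G(V)/\bC_G(E)$ in $\Hom(V,Z)$, which has order $|E:Z|$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
By \eqref{center}, $\Ker(\alpha)=Z$. Apply Lemma \ref{maxkernel} with $K=Z$
and $L=E$. It gives $m=1$ and $|E:Z|=[\chi_Z,\chi_Z]=\chi(1)^2$. It also
shows that $H$ is faithful on $V=E/Z$ and transitive on $V^{\#}$. The
character $\chi_E$ is irreducible and nonlinear, so $E$ is nonabelian. By
Lemma \ref{symplectic}, Theorem \ref{transitive} applies with $e=\chi(1)$.

It remains to identify $G/Z$ when $e=2$. A Sylow $3$-subgroup of $G/Z$
fixes no nonzero vector of $V$. By the Frattini argument, its normalizer is
a complement to $V$. Thus $G/Z\cong V\rtimes H$, which is $A_4$ or $S_4$.
\end{proof}

\section{Theorem B}

We first show that one of the two kernels is the center. The proof then
divides according to whether the other kernel is abelian.

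\subsection{Hypothesis \ref{hyp}}

\begin{hypo}\label{hyp}
The group $G$ is solvable, $Z=\bZ(G)$, and $\chi\in\Irr(G)$ is faithful with
\[
\chi\overline{\chi}=1_G+m_1\alpha_1+m_2\alpha_2,
\]
where $\alpha_1,\alpha_2\in\Irr(G)$ are non-principal and $m_1,m_2\geq1$.
The numbering is chosen so that $|\Ker(\alpha_1)|\geq|\Ker(\alpha_2)|$. We
put $K=\Ker(\alpha_1)$ and fix a chief factor $L/K$ of $G$.
\end{hypo}

By Theorem A we have $\alpha_1\neq\alpha_2$. So Lemma \ref{maxkernel}
applies to $K$ and $L$, and $m_1=1$.

\subsection{Proof of Theorem B}

\begin{lemma}\label{kernel}
Under Hypothesis \ref{hyp}, $\Ker(\alpha_2)=Z$.
\end{lemma}

\begin{proof}
Let $N$ be a noncentral normal subgroup of $G$. Write
$\chi_N=a(\theta_1+\dots+\theta_b)$ with distinct conjugate
$\theta_j\in\Irr(N)$. Since $N$ is not represented by scalars,
$b\,\theta_1(1)^2\geq2$. Therefore
\[
[\chi_N,\chi_N]=a^2b=\frac{\chi(1)^2}{b\,\theta_1(1)^2}
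\leq\frac{\chi(1)^2}{2}.
\]
If $\Ker(\alpha_2)>Z$, then both kernels are noncentral, and \eqref{norm}
gives $1+m_i\alpha_i(1)\leq\chi(1)^2/2$ for $i=1,2$. Adding the two
inequalities gives $\chi(1)^2+1\leq\chi(1)^2$, which is absurd.
\end{proof}

\begin{proposition}\label{even}
Under Hypothesis \ref{hyp}, $|G|$ is even.
\end{proposition}

\begin{proof}
Suppose that $|G|$ is odd. By Burnside's theorem $\alpha_1$ is not real, so
$\alpha_2=\overline{\alpha_1}$. The two kernels are then equal, and Lemma
\ref{maxkernel} gives $m_1=m_2=1$. As $\alpha_1(1)$ is odd,
$\chi(1)^2=1+2\alpha_1(1)\equiv3\pmod4$. This is impossible.
\end{proof}

\begin{proposition}\label{abelian}
Under Hypothesis \ref{hyp}, suppose that $K$ is abelian. Then $\chi(1)$ is
a prime power and $\dl(G)\leq16$.
\end{proposition}

\begin{proof}
By Lemma \ref{maxkernel}(i), $\chi_L$ is irreducible. By It\^o's theorem
\cite[Theorem 6.15]{isaacs}, its degree divides the prime power $|L:K|$.
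Lemma \ref{maxkernel}(ii) and Proposition \ref{length} give
$\dl(G/L)\leq14$, and $L$ is metabelian.
\end{proof}

\begin{proposition}\label{nonabelian}
Under Hypothesis \ref{hyp}, suppose that $K$ is nonabelian. Let $E/Z$ be a
chief factor of $G$ with $E\leq K$. Then $m_2=4$ and $\alpha_1(1)=3$, and
either

(i) $\chi(1)=10$ and $G/E\cong\SL(2,3)$, or

(ii) $\chi(1)=14$ and $G/E\cong\widetilde{\GL}(2,3)$.

\noindent In particular, $\dl(G)\leq6$.
\end{proposition}

\begin{proof}
Put $V=E/Z$ and $H=G/E$.

\begin{claim}
$E$ is nonabelian, and $H$ and $V$ satisfy the hypotheses of Theorem
\ref{transitive}.
\end{claim}

\begin{proof}
Regard $G$ as a group of matrices affording $\chi$. Its action by
conjugation on the full matrix algebra affords $\chi\overline{\chi}$. For
$N\trianglelefteq G$, let $\mathcal{C}(N)$ be the set of matrices that
commute with $N$. This is the sum of the isotypic components on which $N$
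acts trivially. Since $\Ker(\alpha_2)=Z$, we have
$\mathcal{C}(N)\subseteq\mathcal{C}(K)$ whenever $N>Z$.

Suppose that $\bC_G(E)>Z$. Then
$E\subseteq\mathcal{C}(\bC_G(E))\subseteq\mathcal{C}(K)$. Hence
$K\subseteq\mathcal{C}(E)\subseteq\mathcal{C}(K)$, although $K$ is
nonabelian. So $\bC_G(E)=Z$. In particular $E$ is nonabelian, and $H$
embeds in $\Spl(V)$ by Lemma \ref{symplectic}.

Since $\chi$ vanishes on $E\setminus Z$, the character
$(\chi\overline{\chi})_E$ is a multiple of the regular character of $V$. As
$E\leq\Ker(\alpha_1)$, all the non-principal irreducible characters of $V$
lie under $\alpha_2$. So they form one orbit, and $H$ is transitive on
$V^{\#}$.
\end{proof}

Write $|V|=e^2$ and $q=|L:K|$. By Lemma \ref{maxkernel}(i), \eqref{norm}
and the vanishing of $\chi$ on $E\setminus Z$,
\[
q=1+\alpha_1(1)=[\chi_E,\chi_E]=\bigl(\chi(1)/e\bigr)^2.
\]
So the integer $q>1$ is a square, and both $q$ and $q-1=\alpha_1(1)$ divide
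$|H|$. But $|H|$ divides $48$ or $320$. Hence $q\in\{4,16,64\}$, and
neither $15$ nor $63$ divides $|H|$. We conclude that
\[
q=4,\qquad\alpha_1(1)=3,\qquad\chi(1)=2e.
\]
Since $12$ now divides $|H|$, Theorem \ref{transitive} leaves only
$(e,|H|)=(3,24)$, $(5,24)$ and $(7,48)$.

Let $\nu\in\Irr(V)$ be non-principal, viewed as a character of $E$, and let
$T$ be its stabilizer in $G$. Then $|G:T|=e^2-1$, so $|T:E|$ is $1$ or $3$.
As $E/\Ker(\nu)$ is central in $T/\Ker(\nu)$, the latter group is abelian.
The Clifford correspondence therefore gives $\alpha_2=\mu^G$ for a linear
character $\mu$ of $T$. Comparing degrees, $4e^2=4+m_2(e^2-1)$, and so
$m_2=4$.

It remains to exclude $e=3$. By Frobenius reciprocity and the
Cauchy--Schwarz inequality,
\[
4=[\chi\overline{\chi},\mu^G]=[\chi_T,\mu\chi_T]\leq[\chi_T,\chi_T]
=1+[(\alpha_1)_T,1_T].
\]
The last equality holds because $1_E$ does not occur in $(\alpha_2)_E$.
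Since $\alpha_1(1)=3$, it follows that $T\leq K$. Hence $|G:K|$ divides
$e^2-1$. But $3=\alpha_1(1)$ divides $|G:K|$, so $e\neq3$.

Theorem \ref{transitive} now gives (i) or (ii). In both cases
$\dl(H)\leq4$, and $E$ is metabelian.
\end{proof}

\begin{proof}[Proof of Theorem B]
After renumbering, Hypothesis \ref{hyp} holds and $m_1=1$. Part (i) is
Proposition \ref{even}. By Lemma \ref{kernel}, $\Ker(\alpha_2)=Z$, so both
kernels are abelian exactly when $K$ is. Parts (ii) and (iii) follow from
Propositions \ref{abelian} and \ref{nonabelian}.
\end{proof}

{\bf Remark.} Groups realizing each case of Theorem A and of Proposition
\ref{nonabelian} are constructed in Subsections 3.3 and 4.3 of \cite{ab2}.

\end{document}
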